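\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\overline{\partial}}

\title{A Short Proof of the Hartogs Type Theorem on Coverings of Stein
Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, using only textbook results, of Brudnyi's extension
theorem for $CR$-functions on boundaries of domains in coverings of Stein
manifolds. The proof needs no growth conditions, and shows that every value of
the extension is taken at a boundary point a bounded distance away.
\end{abstract}

\section{Introduction.}

By the theorem of Hartogs and Bochner, a $CR$-function on the connected smooth
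boundary of a bounded domain in $\Co^n$, $n\geq 2$, extends holomorphically to
the domain. The same is true for relatively compact domains in Stein manifolds,
see [HL, Theorem 5.1]. In [Br2] Brudnyi obtained a version for possibly
unbounded domains in coverings of Stein manifolds and for functions of at most
double exponential growth. He first makes the data bounded by means of a
holomorphic approximation to the distance function [Br1, Theorem 2.1]. He then
finds a bounded solution of a $\db$-equation by Cartan's Theorem B for Banach
bundles, corrects it by an earlier Hartogs theorem on coverings
[Br1, Corollary 2.9], and concludes with a Phragm\'en--Lindel\"of argument.
The proof below uses none of these four steps.

Throughout, $M$ is a Stein manifold of dimension $n\geq 2$ with a Riemannian
metric $g_M$, the map $r:M'\to M$ is an unbranched covering, and $d$ is the path
metric of $r^*g_M$. We may take $M$ and $M'$ connected. We fix a domain
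$D\subset M'$ whose boundary $bD$ is connected and piecewise smooth and for
which $K:=\overline{r(D)}$ is compact. As usual, piecewise smoothness is
understood so that the Stokes formula holds on $D$ and the exterior of $D$
occupies locally one side of $bD$: each point of $bD$ has a neighbourhood $W$
such that $W\setminus\overline D$ is connected and has $W\cap bD$ in its
closure. Nothing else about it will be used. A function $f\in C(bD)$ is $CR$ if
$\int_{bD}f\,\db\psi=0$ for all smooth compactly supported $(n,n-2)$-forms
$\psi$ on $M'$.

Fix $o\in D$ and write $d_o:=d(o,\cdot)$. The hypotheses on $f$ in [Br2] are
that, for some $c_1,c_2,\delta>0$,
\begin{itemize}
\item[(1)] $|f(z)|\leq e^{c_1e^{c_2d_o(z)}}$ for $z\in bD$;
\item[(2)] $|f(z_1)-f(z_2)|\leq
e^{c_1e^{c_2\max\{d_o(z_1),d_o(z_2)\}}}d(z_1,z_2)$ for $z_1,z_2\in bD$ with
$d(z_1,z_2)\leq\delta$.
\end{itemize}

\begin{Th}\label{te1}
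There is $R>0$, depending only on $M$, $g_M$ and $K$, with the following
property. Every locally Lipschitz $CR$-function $f$ on $bD$ has an extension
$\hat f\in\cO(D)\cap C(\overline D)$, and for each $z\in D$ there is $w\in bD$
such that
\begin{equation}\label{value}
\hat f(z)=f(w)\quad\text{and}\quad d(z,w)\leq R .
\end{equation}
In particular, a $CR$-function satisfying {\rm (1)} and {\rm (2)} has such an
extension, and
\begin{equation}\label{growth}
|\hat f(z)|\leq e^{\widetilde c_1e^{c_2d_o(z)}}\quad\text{for all } z\in D,
\qquad\text{where }\ \widetilde c_1=c_1e^{c_2R}.
\end{equation}
\end{Th}

\begin{Rem}\label{re1}
{\rm (A) Theorem 1.1 of [Br2] is the last assertion, for $c_2$ below some
constant $c$ and with $\widetilde c_1$ depending on $c_1,c_2,\delta,c$. Here any
$c$ will do. With $c=1/R$ one can take $\widetilde c_1=e\,c_1$.

(B) The methods used to construct $\hat f$ are classical. The reduction to a
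$\db$-equation goes back to Ehrenpreis [E], and we use the same form $\omega$ as
[Br2]. We solve the equation by continuation through the level sets of an
exhaustion function, following Andreotti and Grauert [AG]. The exhaustion is
that of Andreotti and Frankel, see [Mi, \S7]. The local step is the Taylor series
argument of Cartan and Thullen [CT], and the connectedness of superlevel sets
near critical points is used as by Merker and Porten [MP, Section 4]. The point
is that all choices can be made on $M$, so they serve all sheets at once and no
estimates are required. The bound (\ref{growth}) is obtained afterwards, by
following a level set of $\hat f$ to the boundary. Other related work is
discussed in Section 3.}
\end{Rem}

The estimate of [Br2, Corollary 1.3] follows as well.

\begin{Cor}\label{c1}
If $f$ is a locally Lipschitz $CR$-function and $|f|\leq e^{\phi}$ on $bD$,
where $\phi:M'\to\RR$ is uniformly continuous with respect to $d$, then
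$|\hat f|\leq Ce^{\phi}$ on $D$. Here $C$ depends only on $R$ and $\phi$, and
$C=1$ if $\phi$ is constant.
\end{Cor}

\section{Proofs.}

{\bf 2.1. Proof of Theorem \ref{te1}.}
Embed $M$ as a closed complex submanifold of some $\Co^N$ [H, Theorem 5.3.9].
Let $\langle x,y\rangle=\sum x_j\overline y_j$ and put
$$
\rho(x):=|x|^2,\qquad M_t:=\{x\in M:\rho(x)>t\},\qquad
Q(q,\eta):=\{x\in M:|x-q|\leq\eta\}.
$$
After a generic translation, $\rho$ has only nondegenerate critical points on
$M$ [Mi, Theorem 6.6]. Their indices are at most $n$, because the real Hessian
$H$ of the strictly plurisubharmonic function $\rho$ satisfies $H(v)+H(iv)>0$
for $v\neq0$. Consequently:
\begin{itemize}
\item[$(*)$] {\em each $p\in M$ has arbitrarily small open neighbourhoods $V$
for which $V\cap M_{\rho(p)}$ is nonempty and connected.}
\end{itemize}
This is clear at a regular point. At a critical point the Morse lemma gives
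coordinates $(a,b)\in\RR^k\times\RR^{2n-k}$, $k\geq n\geq2$, in which
$\rho-\rho(p)=|a|^2-|b|^2$. The part of a small ball where $|a|>|b|$ deforms, by
shrinking $b$ to $0$, onto a punctured ball of $\RR^k$, which is connected.

We shall use the maximum principle on analytic sets in the following form.

\begin{Lm}\label{le1}
Let $A$ be a closed analytic subset, without isolated points, of an open set
$U\subset M$. Let $q\in A$ and $Q(q,\eta)\subset U$. If $h$ is holomorphic near
$A$, then $|h(q)|\leq|h(x)|$ for some $x\in A$ with $|x-q|=\eta$.
\end{Lm}
{\bf Proof.} Among the points of the compact set $A\cap Q(q,\eta)$ where $|h|$
is largest, let $x$ be one farthest from $q$. Suppose $|x-q|<\eta$.
Parametrizing a branch of an analytic curve in $A$ through $x$, we get a
nonconstant holomorphic disc $\gamma$ in $A\cap Q(q,\eta)$ with $\gamma(0)=x$.
Then $h\circ\gamma$ is constant, so $|\gamma-q|^2$ is largest at $0$. This
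forces $\gamma$ to be constant, a contradiction.\hfill$\Box$

\medskip
Since $n\geq2$, a level set of a holomorphic function has no isolated points.
These are the sets to which the lemma will be applied.

\begin{Lm}\label{le2}
Let $U$ be a coordinate neighbourhood of $p\in M$ and let $t=\rho(p)$. There is
an open neighbourhood $V\subset U$ of $p$ such that every $h\in\cO(U\cap M_t)$
agrees on $V\cap M_t$ with a function holomorphic on $V$.
\end{Lm}
{\bf Proof.} Choose $\eta>0$ with $Q(p,2\eta)\subset U$. The set
$$
L:=\{x\in Q(p,2\eta):\rho(x)\geq t+\eta^2\}
$$
is compact in $U\cap M_t$. So for some $\epsilon>0$ the closed coordinate
polydiscs of radius $\epsilon$ centered at points of $L$ lie in $U\cap M_t$.
Take $V\subset Q(p,\eta)$ as in $(*)$, of coordinate diameter less than
$\epsilon$, and take $q\in V\cap M_t$.

On the set $A:=\{x\in U:\langle x-q,q\rangle=0\}$ we have
$\rho(x)=\rho(q)+|x-q|^2$. Hence $A\subset M_t$, and the points of $A$ with
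$|x-q|=\eta$ belong to $L$. Lemma \ref{le1} and the Cauchy inequalities give,
for $h\in\cO(U\cap M_t)$ and all multi-indices $\alpha$,
$$
|\partial^\alpha h(q)|\leq\max_L|\partial^\alpha h|\leq
C_h\,\alpha!\,\epsilon^{-|\alpha|}.
$$
Thus the Taylor series of $h$ at $q$ converges on $V$. Its sum equals $h$ near
$q$, and therefore on the connected set $V\cap M_t$.\hfill$\Box$

\medskip
Set $T:=\max_K\rho$. For $X\subset M$, ``over $X$'' will mean ``on $r^{-1}(X)$''.
The operator $\db$ is taken in the sense of distributions.

\begin{Lm}\label{le3}
Let $\omega$ be a $\db$-closed $(0,1)$-form on $M'$ with $L^\infty_{loc}$
coefficients which vanishes over $M_T$. Then $\omega=\db u$ for some
$u\in C(M')$ vanishing over $M_T$.
\end{Lm}
{\bf Proof.} By a {\em solution} we mean a continuous solution of
$\db u=\omega$. Recall that solutions exist on coordinate balls. Indeed, on a
ball every $\db$-closed $L^2_{loc}$ form $\sum\omega_jd\overline z_j$ equals
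$\db v$ for some $v\in L^2_{loc}$ [H, Theorem 4.2.2]. Let $E$ be the fundamental
solution of the Laplacian and $\chi$ a cut-off function. Where $\chi\equiv1$,
the function $v$ differs by a harmonic function from
$4\sum(\partial E/\partial z_j)*(\chi\omega_j)$, which is continuous because
$\partial E/\partial z_j\in L^1_{loc}$ and $\chi\omega_j$ is bounded.

Consider the pairs $(t,u)$, where $-1\leq t\leq T$ and $u$ is a solution over
$M_t$ vanishing over $M_T$. One of them is $(T,0)$. Say that $(s,v)$ follows
$(t,u)$ if $s\leq t$ and $v$ extends $u$. The union of a chain gives an upper
bound for it, so there is a maximal pair $(t,u)$. Since $M_{-1}=M$, it is enough
to rule out $t>-1$.

For each $p\in M$ with $\rho(p)=t$ take a coordinate ball $U\ni p$ and the
neighbourhood $V=V_p$ of Lemma \ref{le2}. The set $r^{-1}(U)$ is a disjoint union
of copies of $U$, so there is a solution $v$ over $U$. The difference $u-v$ is
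holomorphic over $U\cap M_t$. Apply Lemma \ref{le2} to it on each sheet and add
$v$ back. As $V_p$ does not depend on the function being extended, this gives a
solution $u_p$ over $V_p$ which equals $u$ over $V_p\cap M_t$.

Let $B_p$ be an open ball about $p$ in the path metric of $M$, so small that the
concentric ball of three times the radius lies in $V_p$. Suppose that $B_p$ meets
$B_q$ and that the radius of $B_q$ does not exceed that of $B_p$. Then
$B_q\subset V_p\cap V_q$. The function $u_p-u_q$ is holomorphic over $B_q$ and
vanishes over $B_q\cap M_t$, which is nonempty by $(*)$. Since $B_q$ is connected,
$u_p=u_q$ on every sheet over $B_q$.

Hence $u$ and the $u_p$ define a solution over $M_t\cup\bigcup_pB_p$. The
complement of this open set is a compact subset of $\{\rho<t\}$. So if $t>-1$,
the open set contains $M_s$ for some $s\in[-1,t)$, contrary to
maximality.\hfill$\Box$

\medskip
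{\em Construction of $\hat f$.} Extend $f$ to a locally Lipschitz function
$\widetilde f$ on $M'$, by extending its real and imaginary parts locally [M] and
patching with a smooth partition of unity. Let $\chi_D$ be the characteristic
function of $D$. The form $\omega:=\chi_D\,\db\widetilde f$ has $L^\infty_{loc}$
coefficients and vanishes over $M_T$. It is $\db$-closed, because for each test
form $\psi$ of type $(n,n-2)$
$$
\int_{M'}\omega\wedge\db\psi=\int_Dd(\widetilde f\,\db\psi)
=\int_{bD}f\,\db\psi=0 .
$$
(The Stokes formula applies since regularizations of $\widetilde f$ converge
locally uniformly and their differentials converge in $L^1_{loc}$.) Take $u$ from
Lemma \ref{le3} and put
$$
\hat f:=(\widetilde f-u)|_{\overline D}\in\cO(D)\cap C(\overline D).
$$

We must check that $u=0$ on $bD$. The function $u$ is holomorphic on
$M'\setminus\overline D$ and vanishes on its nonempty open subset $r^{-1}(M_T)$.
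So it vanishes on some component $\Omega$ of $M'\setminus\overline D$, and by
continuity on $b\Omega$. Now $b\Omega$ is a nonempty closed subset of $bD$. It is
also open in $bD$: if $W$ is a neighbourhood of a point of $b\Omega$ as in
Section 1, then $W\setminus\overline D\subset\Omega$, whence
$W\cap bD\subset b\Omega$. As $bD$ is connected, $b\Omega=bD$. Thus
$\hat f|_{bD}=f$.

\medskip
{\em Proof of {\rm (\ref{value})} and {\rm (\ref{growth})}.} Cover $K$ by
coordinate balls in each of which any two points are joined by a path of length
at most $1$. By compactness there is $\eta>0$ such that each $Q(q,\eta)$,
$q\in K$, lies in one of them. Set
$$
R:=1+T/\eta^2 .
$$
Fix $z\in D$ and consider the closed set
$Z:=\{y\in\overline D:\hat f(y)=\hat f(z)\}$.

Suppose that $y\in Z$ and that no point of $Z\cap bD$ is at distance $\leq1$ from
$y$. Let $q=r(y)$, let $U\supset Q(q,\eta)$ be one of the chosen balls, and let
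$U'$ be the sheet over $U$ containing $y$. Its diameter is at most $1$, so
$Z\cap U'\subset D$. Hence $A:=r(Z\cap U')$ is a closed analytic subset of $U$
without isolated points. Lemma \ref{le1} with $h(x)=e^{\langle x,q\rangle}$ gives
$x\in A$ with $|x-q|=\eta$ and ${\rm Re}\,\langle x-q,q\rangle\geq0$, so that
$|x|^2\geq|q|^2+\eta^2$. The point $y'\in U'$ over $x$ satisfies
$$
y'\in Z,\qquad d(y,y')\leq1,\qquad\rho(r(y'))\geq\rho(r(y))+\eta^2 .
$$

Start from $y=z$ and repeat this step for as long as possible. Since
$0\leq\rho\circ r\leq T$ on $Z$, there are at most $T/\eta^2$ steps. The last
point is at distance $\leq1$ from some $w\in Z\cap bD$, which proves
(\ref{value}).

Finally, condition (2) makes $f$ locally Lipschitz, and (\ref{value}) with
condition (1) gives
$$
|\hat f(z)|=|f(w)|\leq e^{c_1e^{c_2(d_o(z)+R)}} .
$$
This is (\ref{growth}).\hfill$\Box$

\medskip\noindent
{\bf 2.2. Proof of Corollary \ref{c1}.} By (\ref{value}) we may take
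$$
\log C=\sup\{|\phi(z)-\phi(w)|:d(z,w)\leq R\}.
$$
This is finite: join $z$ to $w$ by a path of length less than $R+1$, and cut it
into a bounded number of arcs on each of which $\phi$ varies by at most
$1$.\hfill$\Box$

\section{Concluding Remarks.}

The double exponential scale in [Br2] is that of the Phragm\'en--Lindel\"of
principle, which holds also for $n=1$. Property (\ref{value}) is special to
$n\geq2$, and it transfers any bound from $bD$ to $D$. The dependence of the
constants on $K$, left implicit in [Br2], cannot be avoided. For instance, if $D$
is the ball $\{|z|<s\}$ in $M'=M=\Co^n$, $\phi(z)=|z|$ and $f\equiv e^s$, then
$C\geq e^s$ in Corollary \ref{c1}.

In [Br3] Brudnyi used $L^2$ cohomology to extend fibrewise square summable
$CR$-functions on coverings of strongly pseudoconvex manifolds. He asks there,
and after Corollary 2.9 of [Br1], whether extension holds without the growth
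restrictions. Theorem \ref{te1} shows that it does for locally Lipschitz
$CR$-functions when the base is Stein. Our argument does not cover the non-Stein
bases of [Br3].

The earlier result closest to Lemma \ref{le3} is Kerner's theorem [K]: for a
domain over a Stein manifold, passing to the envelope of holomorphy commutes with
passing to the universal covering. Moreover, Boggess, Dwilewicz and Porten
[BDP, Theorem 1.3] proved that all $CR$-distributions on the connected
$C^\infty$ boundary of a domain in a Stein manifold $X$, $\dim X\geq 2$, extend
to the domain if and only if the envelope of holomorphy of its exterior is $X$.
Since coverings of Stein manifolds are Stein, these two results provide another
route to the existence of an extension when $bD$ is of class $C^\infty$. That
route rests on the theory of envelopes of holomorphy and does not supply
(\ref{value}) or (\ref{growth}). Neither result is used above.

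\end{document}
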